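\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}

\title{The sharp uniqueness threshold for steady states of aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady states of the aggregation-diffusion equation in $\R^n$ with diffusion power $m$ and a radial attractive potential $W$. Delgadino, Yan and Yao proved that they are unique for every such potential if $m\ge2$, and that this fails for $1<m<2$. We give one criterion that covers degenerate, linear and fast diffusion. For every positive $m\ge 1-1/n$, the steady state of a given mass is unique, up to the symmetries of the problem, provided that $r^{n(m-2)}\int_{B_r}x\cdot\nabla W\,dx$ is nondecreasing in $r$. The condition is automatic for $m\ge2$. For $m=1$ it holds whenever $W$ is a convex function of $\log|x|$, and we deduce global convergence to equilibrium for McKean--Vlasov equations with non-convex potentials. For every $1\le m<2$ the exponent $n(m-2)$ is optimal: any larger exponent admits smooth potentials with infinitely many steady states. The proof rests on a family of interpolation curves along which the free energy is convex. The convexity is obtained by lifting radially decreasing densities from $\R^n$ to $\R^{n+2}$.
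\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of steady states of the equation
\begin{equation}\label{eq}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla(W*\rho)),\qquad x\in\R^n,\ t\ge0,
\end{equation}
where $n\ge1$, $m>0$, and the radial potential $W$ is \emph{attractive}: $W'(r)>0$ for $r>0$. For $m>1$, equations of this form describe swarms, chemotactic cells and self-gravitating gases; see the survey \cite{CCY}. For $m=1$, \eqref{eq} is the McKean--Vlasov equation of Brownian particles that attract each other.

Delgadino, Yan and Yao \cite{DYY} found that attraction alone implies uniqueness when $m\ge2$, but not when $1<m<2$. This leaves the question of which potentials have a unique steady state when $m<2$. Our answer is that the power $m=2$ is the endpoint of a critical line. If the attraction falls off no faster than that of $|x|^k/k$, in an averaged sense, then steady states are unique for $m\ge1-k/n$, apart from the dilations in the scale invariant case. For $1\le m<1-k/n$ they need not be. Every attractive potential satisfies the averaged condition with $k=-n$.

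\subsection{Previous results in the literature}
The free energy of \eqref{eq} is
\begin{equation}\label{energy}
\E[\rho]=\frac1{m-1}\int\rho^m\,dx+\frac12\int\rho\,(W*\rho)\,dx=:\Sc[\rho]+\I[\rho],
\end{equation}
with $\Sc[\rho]=\int\rho\log\rho\,dx$ if $m=1$. Equation \eqref{eq} is its gradient flow in the 2-Wasserstein metric \cite{AGS}.

\smallskip\noindent$\bullet$ \emph{Radial symmetry.}
Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved for all $m>0$ that bounded steady states are radially decreasing about some point. Potentials more singular than the Newtonian one are treated in \cite{CHMV} and \cite[Lemma 3.2]{DYY}.

\smallskip\noindent$\bullet$ \emph{General attractive potentials.}
After the work \cite{BDF,Kaib} on $m=2$, uniqueness for all $m\ge2$ was proved in \cite{DYY}. For $1<m<2$, the same paper constructs potentials with infinitely many steady states, by making the force extremely weak on a sequence of annuli. It leaves the range $m\le1$ as an open problem. For recent work on quantitative stability, see \cite{Deng}.

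\smallskip\noindent$\bullet$ \emph{Uniqueness for $m<2$.}
The non-perturbative results that we know of require a special structure. McCann's displacement convexity \cite{Mc} applies to convex $W$ and $m\ge1-1/n$. Ordinary differential equations and mass comparison apply to the Newtonian potential \cite{LY} and to its convolutions with radially decreasing functions \cite{KY}. Homogeneous potentials are treated in \cite{CCH} by transport inequalities, and in \cite{CGHMV} by the theory of the fractional Laplacian. For the logarithmic potential, see also \cite{LLWY}.

\smallskip\noindent$\bullet$ \emph{Convergence to equilibrium.}
Convergence is known, among other cases, for convex potentials \cite{CMV}, for the planar Newtonian potential with $m>1$ \cite{CHVY}, and for a class of one-dimensional problems with $m>2$ \cite{Shu}. For $m=1$, the growth $W\sim2n\log|x|$ is the borderline for the existence of minimizers \cite{CDP}.

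\subsection{Our results}
We always assume the first two of the following conditions.

\smallskip
\noindent(W1) $W\in C^1(\R^n\setminus\{0\})\cap L^1_{loc}(\R^n)$ is radial, and $W'(r)>0$ for $r>0$.

\noindent(W2) $W_+(2r)\le C(1+W_+(r))$ for $r>0$, where $W_+=\max\{W,0\}$.

\noindent(W3) $W'(r)\le C(1+r^{1-n})$ for $r>0$.
\smallskip

\noindent Condition (W3) is used only to quote the symmetry theorem of \cite{CHVY}. For $-n\le k\le1$, let $\A_k$ be the set of potentials satisfying (W1) and (W2) for which
\begin{equation}\label{Q}
Q(r):=\frac{r^{-k}}{|B_r|}\int_{B_r}x\cdot\nabla W(x)\,dx\quad\text{is nondecreasing in }r>0.
\end{equation}
These sets are convex cones that shrink as $k$ increases. Condition \eqref{Q} always holds for $k=-n$. Since $Q(r)=n\int_0^1a^{n+k-1}(ar)^{1-k}W'(ar)\,da$, a sufficient condition for \eqref{Q} is that
\begin{equation}\label{pointwise}
r^{1-k}W'(r)\quad\text{is nondecreasing.}
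\end{equation}
Thus \eqref{Q} holds with $k=1$ for convex potentials, with $k=0$ for convex functions of $\log|x|$, and with $k=2-n$ for subharmonic potentials. The cone $\A_k$ contains all positive combinations of the potentials $(\epsilon^2+|x|^2)^{j/2}/j$ with $\epsilon\ge0$, $j\ge k$ and $j>-n$, where $j=0$ stands for the logarithm.

Let $\X$ be the set of bounded probability densities with $\int W_+\rho\,dx<\infty$. Steady states are taken in $\X$; see Definition \ref{def}. Changing the mass or the diffusion coefficient amounts to multiplying $W$ by a positive constant, which preserves $\A_k$. The following theorem therefore holds for every mass and every temperature.

\begin{theorem}\label{thm:unique}
Let $-n\le k\le1$ and $W\in\A_k$, and let $m>0$ satisfy $m\ge1-k/n$.
\begin{enumerate}[\upshape(a)]
\item Every radially decreasing steady state of \eqref{eq} minimizes $\E$ over $\X$.
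\item There is at most one radially decreasing steady state, with the following exception. If there are two, then they are dilations of each other, $m=1-k/n<2$, and $W'(r)=\chi r^{k-1}$ for some constant $\chi>0$ and all $r$ smaller than the diameter of the larger support.
\item If \textup{(W3)} holds, then \textup{(a)} and \textup{(b)} apply to all steady states, up to translations.
\end{enumerate}
\end{theorem}

The exception in (b) does occur, for instance in the Keller--Segel model with critical diffusion and critical mass \cite{BCL}. It is impossible if $W\in C^1(\R^n)$, since then $W'(0)=0$.

For $k=-n$, Theorem \ref{thm:unique} is the uniqueness theorem of \cite{DYY}. For $k=1$ it gives McCann's range of exponents. In between, it contains the uniqueness results of \cite{KY,CCH,CGHMV} in the range $m\ge1-k/n$, and it requires neither homogeneity nor convexity. For example, it gives uniqueness for $W=\chi\log(1+|x|^2)$ for all $\chi>0$, $m\ge1$ and $n\ge1$. General pressure laws are discussed in Remark \ref{rem:general}.

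Our second result shows that the line $m=1-k/n$ cannot be crossed, even under the stronger condition \eqref{pointwise}.

\begin{theorem}\label{thm:nonunique}
Let $-n\le k<0$ and $1\le m<1-k/n$. There is a potential $W\in C^\infty(\R^n)$ satisfying \textup{(W1)--(W3)} and \eqref{pointwise} for which \eqref{eq} has infinitely many radially decreasing steady states of mass one.
\end{theorem}

\begin{corollary}
Let $m\ge1$ and $-n\le k\le1$. Steady states are unique up to translations for every smooth $W\in\A_k$ satisfying \textup{(W3)} if and only if $m\ge1-k/n$.
\end{corollary}

Uniqueness determines the long-time behavior when the potential is confining.

\begin{theorem}\label{thm:conv}
Let $-n\le k\le1$ and $m\ge\max\{1,1-k/n\}$. Let $W\in\A_k\cap C^2(\R^n)$ have bounded first and second derivatives. Assume that
\begin{equation}\label{confining}
\lim_{r\to\infty}W(r)=\infty\quad\text{if }m>1,\qquad\qquad\liminf_{r\to\infty}\frac{W(r)}{\log r}>2n\quad\text{if }m=1.
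\end{equation}
Then \eqref{eq} has exactly one steady state $\rho_\infty$ up to translations. For every gradient flow solution with initial datum in $\Pc_2(\R^n)$ of finite energy, there are points $x(t)$ such that
\[
\|\rho(t,\cdot+x(t))-\rho_\infty\|_1\to0\qquad\text{as }t\to\infty.
\]
If $m=1$ and \eqref{confining} fails, there is no steady state.
\end{theorem}

Condition \eqref{Q} is sharp for the class $\A_k$, but we do not claim that it is necessary for an individual potential. It excludes integrable potentials when $k>-n$, and Theorem \ref{thm:nonunique} says nothing about $m<1$.

\smallskip\noindent\textbf{Open problem.} For $m<1$, what is the smallest $k$ for which uniqueness holds throughout $\A_k$?

\subsection{Strategy of proof}
As in \cite{DYY}, we cut a radially decreasing density into horizontal layers and label them by the mass lying below them. Each layer is a uniform density on a ball of some radius $R$. The curve of \cite{DYY} interpolates $R^{-n}$ linearly, and the entropy is concave along it when $m<2$. We interpolate $R^k$ instead. Jensen's inequality then shows that the entropy is convex if $m\ge1-k/n$.

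The main step is the convexity of the interaction energy. By Archimedes' projection theorem, the uniform measure on a ball in $\R^n$ is the projection of the uniform measure on a sphere in $\R^{n+2}$. Hence two layers interact like two concentric spheres in $\R^{n+2}$, with $W$ replaced by its average over balls. One integration by parts on the sphere writes the second derivative of this interaction as a sum of squares, formula \eqref{identity}. Its coefficients are nonnegative when \eqref{Q} holds and $-n\le k\le1$.

We then add the tangent inequalities for $\Sc$ and $\I$ at a steady state. The linear terms cancel, so the steady state is a minimizer. This step needs no regularity of the curve, and it allows steady states with unbounded support. The use of Jensen's inequality to show that critical points are minimizers goes back to \cite{BCC,CCH} for homogeneous potentials. For the logarithmic kernel, convexity under an interpolation of inverse distribution functions is used in \cite{LLWY}.

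For non-uniqueness, we modulate the scale invariant potential slowly and periodically in $\log|x|$. The energy then has infinitely many wells, separated by level sets of the entropy.

\subsection{Notations}
We write $B_R$ for the ball of radius $R$ centered at the origin, $c_n=|B_1|$, and $\mu_R=|B_R|^{-1}1_{B_R}$. Radial functions are also regarded as functions of $r=|x|$. The set of radially decreasing (that is, nonincreasing) elements of $\X$ is $\X^*$, and $\rho^*$ is the symmetric decreasing rearrangement of $\rho$. The set of probability densities with finite second moment is $\Pc_2(\R^n)$. We put
\[
p(a)=\frac m{m-1}a^{m-1},\qquad\ell(a)=\frac{a^k-1}k,
\]
with $p(a)=1+\log a$ if $m=1$ and $\ell(a)=\log a$ if $k=0$. Both functions are increasing. On $\X$ the interaction energy is finite, and $\Sc$ takes values in $[-\infty,\infty)$.

\section{Definition and properties of the interpolation curve}

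\subsection{The radius function}
Let $\rho\in\X^*$. Its height function $h$, introduced in \cite{DYY}, is defined by $\int\min\{\rho,h(s)\}\,dx=s$ for $0<s<1$. It is the inverse of the concave function $a\mapsto\int_0^a|\{\rho>b\}|\,db$ on $(0,\|\rho\|_\infty)$. Let $R(s)$ be the radius of the ball $\{\rho>h(s)\}$. We call $R$ the \emph{radius function} of $\rho$. It is positive and nonincreasing. Under the substitution $a=h(s)$ we have
\begin{equation}\label{subst}
|\{\rho>a\}|\,da=ds,
\end{equation}
and therefore
\begin{equation}\label{layers}
h(s)=\int_0^s\frac{d\sigma}{|B_{R(\sigma)}|},\qquad\rho=\int_0^1\mu_{R(s)}\,ds.
\end{equation}
We write $h'(s)$ for $|B_{R(s)}|^{-1}$. The interaction between two layers, and a weight that controls it, are
\[
I(R,r):=\int\mu_R\,(W*\mu_r)\,dx,\qquad\Omega(R):=1+R^{-n}+W_+(R).
\]

\begin{lemma}\label{lem:layers}
Assume \textup{(W1)} and \textup{(W2)}.
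\begin{enumerate}[\upshape(a)]
\item Up to null sets, the radius functions of the elements of $\X^*$ are exactly the nonincreasing functions $R:(0,1)\to(0,\infty)$ with $\int_0^1\Omega(R(s))\,ds<\infty$.
\item The function $I$ is symmetric and $C^1$ on $(0,\infty)^2$, and
\begin{equation}\label{Ibound}
R\,\partial_1I(R,r)=n\big[(W*\mu_r)(R)-I(R,r)\big],\qquad|I|+|R\,\partial_1I|\le C(\Omega(R)+\Omega(r)).
\end{equation}
\item For $\rho\in\X^*$,
\begin{equation}\label{Elayers}
\Sc[\rho]=\int_0^1p(h(s))\,ds,\qquad\I[\rho]=\iint_{0<s<\sigma<1}I(R(s),R(\sigma))\,ds\,d\sigma.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Given a nonincreasing $R$, define $h$ and $\rho$ by \eqref{layers}. Then $\min\{\rho,h(s)\}=\int_0^s\mu_{R(\sigma)}\,d\sigma$ has mass $s$, so $h$ is the height function of $\rho$. Moreover $\|\rho\|_\infty=c_n^{-1}\int_0^1R^{-n}ds$, and $\frac12W_+(R/2)\le\int W_+\mu_R\,dx\le W_+(R)$. With (W2), this gives (a).

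Since $W\in L^1_{loc}$, the average $(W*\mu_r)(x)$ is continuous in $(x,r)$, and it is radial in $x$. Differentiating its mean over $B_R$ gives the identity in \eqref{Ibound}, and shows that $I\in C^1$. For $|x|\le R$ we have
\[
(|W|*\mu_r)(x)\le W_+(R+r)+|W(1)|+|B_r|^{-1}\|W\|_{L^1(B_1)}\le C(\Omega(R)+\Omega(r)),
\]
which proves (b).

Finally, $\Sc[\rho]=\int_0^\infty p(a)|\{\rho>a\}|\,da$, so the first formula in (c) follows from \eqref{subst}. The second follows from \eqref{layers} and Fubini's theorem.
\end{proof}

\subsection{Interpolation using the radius function}
Let $\rho_0,\rho_1\in\X^*$ have height functions $h_0,h_1$ and radius functions $R_0,R_1$. For $0\le t\le1$ we define
\begin{equation}\label{curve}
\ell(R_t(s))=(1-t)\,\ell(R_0(s))+t\,\ell(R_1(s)),\qquad\rho_t=\int_0^1\mu_{R_t(s)}\,ds.
\end{equation}
The function $R_t$ is nonincreasing and lies between $R_0$ and $R_1$, so $\rho_t\in\X^*$. Its initial velocity is
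\begin{equation}\label{zeta}
\partial_tR_t\big|_{t=0}=R_0\,\zeta,\qquad\text{where }\zeta:=\ell(R_1/R_0).
\end{equation}
We state the convexity of the entropy as a tangent inequality, which is the form we will use.

\begin{proposition}\label{prop:S}
Let $k\ge-n$, and let $m>0$ satisfy $m\ge1-k/n$. Suppose that $R_1/R_0$ is bounded above and below by positive constants. Then for every $s\in(0,1)$,
\begin{equation}\label{tangentS}
p(h_1(s))-p(h_0(s))\ge-n\,p'(h_0(s))\int_0^s\zeta(\sigma)h_0'(\sigma)\,d\sigma.
\end{equation}
The inequality is strict if $m>1-k/n$ and $h_1(s)\ne h_0(s)$.
\end{proposition}

\begin{proof}
Let $\gamma=-k/n\le1$ and $\psi(b)=\int_1^ba^{\gamma-1}da$. Then $\psi$ is concave, and $\psi(b^{-n})=-n\ell(b)$. The function $a^{1-\gamma}p'(a)=ma^{m-1+k/n}$ is nondecreasing. Hence, for all $a,b>0$,
\[
p(b)-p(a)\ge a^{1-\gamma}p'(a)\int_a^bx^{\gamma-1}dx=a\,p'(a)\,\psi(b/a),
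\]
with strict inequality if $m>1-k/n$ and $a\ne b$. Jensen's inequality for the probability measure $h_0'(\sigma)\,d\sigma/h_0(s)$ on $(0,s)$ gives
\[
\psi\Big(\frac{h_1(s)}{h_0(s)}\Big)=\psi\Big(\frac1{h_0(s)}\int_0^s\Big(\frac{R_1}{R_0}\Big)^{-n}h_0'\,d\sigma\Big)\ge-\frac n{h_0(s)}\int_0^s\zeta\,h_0'\,d\sigma.
\]
Combining the two inequalities proves \eqref{tangentS}.
\end{proof}

The next proposition is the core of the paper. Its proof is given in Section \ref{sec:convex}.

\begin{proposition}\label{prop:I}
Let $-n\le k\le1$ and $W\in\A_k$. Let $R(t)>r(t)>0$ be functions on an interval such that $\ell(R(t))$ and $\ell(r(t))$ are affine. Then $\phi(t)=I(R(t),r(t))$ is $C^2$, and $\phi''\ge0$. If $\phi''=0$ at some time, then at that time
\begin{enumerate}[\upshape(i)]
\item $\dot R/R=\dot r/r$;
\item either $\dot R=\dot r=0$, or $Q$ is constant on $[R-r,R+r]$.
\end{enumerate}
\end{proposition}

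By \eqref{Elayers} and the continuity of $I$, it follows that $t\mapsto\I[\rho_t]$ is convex. Conversely, this convexity characterizes $\A_k$; see Remark \ref{rem:converse}.

\section{Steady states and the proof of uniqueness}

\subsection{Definition and basic properties of steady states}

\begin{definition}\label{def}
A steady state of \eqref{eq} is a continuous $\rho\in\X$ such that $p(\rho)+W*\rho$ is constant on each connected component of $\{\rho>0\}$.
\end{definition}

Under (W3), this is equivalent to the usual requirement that $\rho\in\X$ and
\begin{equation}\label{weak}
\nabla\rho^m=-\rho\,\nabla W*\rho\quad\text{in the sense of distributions.}
\end{equation}
Indeed, $\nabla W*\rho$ is then bounded. Either condition makes $\rho^m$ Lipschitz, and the chain rule on $\{\rho>0\}$ gives the other one. We use the following symmetry theorem.

\begin{theorem}[{\cite[Theorem 2.2]{CHVY}}]\label{thm:CHVY}
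Let $m>0$ and assume \textup{(W1)--(W3)}. Every $\rho\in\X$ that satisfies \eqref{weak} is radially decreasing up to a translation.
\end{theorem}

For $m>1$ and the more singular potentials allowed in \cite{DYY}, Lemma 3.2 of that paper shows that steady states in its sense are translates of radially decreasing steady states in our sense. Parts (a) and (b) of Theorem \ref{thm:unique} therefore apply to them as well.

We now write the stationary equation in terms of layers.

\begin{lemma}\label{lem:EL}
Let $\rho_0\in\X^*$ be a steady state. Then $R_0$ is strictly decreasing, $\E[\rho_0]$ is finite, and
\begin{equation}\label{EL}
G(s):=\int_0^1R_0(s)\,\partial_1I(R_0(s),R_0(\sigma))\,d\sigma=n\,h_0'(s)\int_s^1p'(h_0(\sigma))\,d\sigma
\end{equation}
for every $s\in(0,1)$. Moreover,
\begin{equation}\label{virial}
\int_0^1G\,ds=n\int\rho_0^m\,dx<\infty.
\end{equation}
\end{lemma}

\begin{proof}
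Fix $s$, and write $R=R_0(s)$ and $U=W*\rho_0$. By continuity, $\rho_0(R)=h_0(s)>0$. Since $h_0$ is strictly increasing, $R_0$ is strictly decreasing. Also, $p(\rho_0)+U$ is constant on $\overline{B_R}$. Using \eqref{layers} and \eqref{Ibound}, we obtain
\begin{align*}
G(s)&=\frac n{|B_R|}\int_{B_R}\big(U(R)-U(x)\big)\,dx=n\,h_0'(s)\int_{B_R}\big(p(\rho_0(x))-p(h_0(s))\big)\,dx\\
&=n\,h_0'(s)\int_{h_0(s)}^\infty p'(a)\,|\{\rho_0>a\}|\,da.
\end{align*}
By \eqref{subst}, this is \eqref{EL}. Lemma \ref{lem:layers} shows that $G$ is integrable. By Tonelli's theorem and \eqref{subst},
\[
\int_0^1G\,ds=n\int_0^1h_0\,p'(h_0)\,d\sigma=n\int\rho_0^m\,dx.
\]
Finally, $\rho_0\,p(\rho_0)=\rho_0(C-U)$ is integrable, so $\Sc[\rho_0]=\int(\rho_0\,p(\rho_0)-\rho_0^m)\,dx$ is finite.
\end{proof}

\subsection{Steady states are minimizers}
In the rest of this section the assumptions of Theorem \ref{thm:unique} are in force. Let $\rho_0\in\X^*$ be a steady state, and let $\rho_1\in\X^*$. For $s<\sigma$ put
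\[
\phi_{s,\sigma}(t)=I(R_t(s),R_t(\sigma)),\qquad \Gamma(s,\sigma)=\phi_{s,\sigma}(1)-\phi_{s,\sigma}(0)-\phi_{s,\sigma}'(0).
\]
Since $R_0$ is strictly decreasing, $R_t(s)>R_t(\sigma)$ for $0\le t<1$. By Proposition \ref{prop:I} and continuity, $\phi_{s,\sigma}$ is convex on $[0,1]$. Hence $\Gamma\ge0$.

\begin{proposition}\label{prop:gap}
With this notation,
\begin{equation}\label{gap}
\E[\rho_1]-\E[\rho_0]\ge\iint_{s<\sigma}\Gamma(s,\sigma)\,ds\,d\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $R_1/R_0$ is bounded above and below by positive constants, so that $\zeta$ is bounded. We integrate \eqref{tangentS} in $s$ and exchange the integrals, which \eqref{virial} allows. By \eqref{EL},
\[
\Sc[\rho_1]-\Sc[\rho_0]\ge-\int_0^1G\,\zeta\,ds.
\]
By \eqref{zeta} and the symmetry of $I$, the integral of $\phi'_{s,\sigma}(0)$ over $\{s<\sigma\}$ equals $\int_0^1G\zeta\,ds$. Thus
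\[
\I[\rho_1]-\I[\rho_0]=\int_0^1G\,\zeta\,ds+\iint_{s<\sigma}\Gamma\,ds\,d\sigma.
\]
The sum of the last two relations is \eqref{gap}.

In general, for $L>1$ let
\[
R^L=\min\big\{\max\{R_1,R_0/L\},\,LR_0\big\}.
\]
This function is nonincreasing and lies between $R_0$ and $R_1$, so $\Omega(R^L)\le\Omega(R_0)+\Omega(R_1)$. It is therefore the radius function of some $\rho^L\in\X^*$, to which the first step applies. For each $s$ we have $R^L(s)=R_1(s)$ when $L$ is large. Dominated convergence gives $\I[\rho^L]\to\I[\rho_1]$, and the height functions $h^L$ converge pointwise to $h_1$. Since $h^L\le\|\rho_0\|_\infty+\|\rho_1\|_\infty$, the functions $p(h^L)$ are uniformly bounded above. By Fatou's lemma, $\limsup_L\Sc[\rho^L]\le\Sc[\rho_1]$. A second application of Fatou's lemma, to the right side of \eqref{gap}, finishes the proof.
\end{proof}

\subsection{Uniqueness proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm:unique}}}]
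If $\rho\in\X$, then $\rho^*\in\X^*$ and $\Sc[\rho^*]=\Sc[\rho]$. We apply Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} to the kernel $(W(L)-W)_+$ and let $L\to\infty$. This gives $\I[\rho^*]\le\I[\rho]$, so (a) follows from Proposition \ref{prop:gap}.

To prove (b), let $\rho_0,\rho_1\in\X^*$ be different steady states. By (a), they have the same energy. Then \eqref{gap} gives $\Gamma=0$ almost everywhere, so $\phi_{s,\sigma}$ is affine for almost every $s<\sigma$. Proposition \ref{prop:I}(i) at $t=0$ gives $\zeta(s)=\zeta(\sigma)$ for these pairs. Hence $R_1=\lambda R_0$ almost everywhere, for a constant $\lambda\ne1$. In other words, $\rho_1(x)=\lambda^{-n}\rho_0(x/\lambda)$. After exchanging the two states if necessary, we may assume $\lambda<1$.

By Proposition \ref{prop:I}(ii), $Q$ is constant on $[R_0(s)-R_0(\sigma),R_0(s)+R_0(\sigma)]$ for almost every $s<\sigma$. Letting $s$ and $\sigma$ tend to a continuity point $s_0$ of $R_0$, we see that $Q$ is constant on $(0,2R_0(s_0))$. Now let $s_0\to0$. For all $r$ smaller than the diameter of the support of $\rho_0$, we get
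\[
\int_0^ra^nW'(a)\,da=Cr^{n+k}.
\]
Since $W'>0$, this forces $k>-n$ and $W'(r)=\chi r^{k-1}$.

Finally, $R_1/R_0$ is constant, so the first step in the proof of Proposition \ref{prop:gap} applies directly. Equality of the energies forces equality in \eqref{tangentS} for almost every $s$. Since $h_1=\lambda^{-n}h_0\ne h_0$, Proposition \ref{prop:S} gives $m=1-k/n$. This proves (b). Part (c) follows from Theorem \ref{thm:CHVY}.
\end{proof}

\begin{remark}\label{rem:general}\upshape
The same proof gives two further results for radially decreasing steady states.

(1) Replace $\Delta\rho^m$ by $\Delta P(\rho)$, where $P\in C^1((0,\infty))$, $P(0+)=0$, and $a^{k/n}P'(a)$ is positive and strictly increasing. Take $p'(a)=P'(a)/a$ and $\Sc[\rho]=\int(\rho\,p(\rho)-P(\rho))\,dx$. Then uniqueness holds for every $W\in\A_k$, without exception. Indeed, Proposition \ref{prop:S} uses only the monotonicity of $a^{1+k/n}p'(a)$, and Lemma \ref{lem:EL} holds with $P(\rho_0)$ in place of $\rho_0^m$. With $n=3$ and $k=-1$, this includes the white dwarf model of \cite{LY}.

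(2) If $Q$ is nondecreasing only on an interval $(0,r_*)$, then (b) still holds among steady states whose supports have diameter less than $r_*$. This applies to short-range potentials such as $-e^{-|x|^2}$.
\end{remark}

\section{Convexity of the interaction energy along the curve}\label{sec:convex}

\subsection{Lifting to $\R^{n+2}$}
Let $f(r)=\int W\mu_r\,dx$ be the average of $W$ over $B_r$. By Tonelli's theorem,
\begin{equation}\label{f}
rf'(r)=n\big(W(r)-f(r)\big)=\frac n{r^n}\int_0^ra^nW'(a)\,da=r^kQ(r).
\end{equation}
In particular, $f\in C^2((0,\infty))$ and $Q>0$. Let $\xi$ and $\eta$ be independent and uniformly distributed on the unit sphere of $\R^{n+2}$. We write $\langle\cdot\rangle$ for the expectation.

\begin{lemma}\label{lem:lift}
For $R>r>0$ we have $I(R,r)=\big\langle f(|R\xi-r\eta|)\big\rangle$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, the projection of $\xi$ to $\R^j$ has density proportional to $(1-|x|^2)^{(n-j)/2}$ on the unit ball. So if $\pi$ is the projection to $\R^n$, then $\pi(R\xi)$ has law $\mu_R$. This is the classical higher-dimensional form of Archimedes' theorem. With $Z=R\xi-r\eta$, it gives $I(R,r)=\langle W(\pi Z)\rangle$. The law of $Z$ is rotation invariant. Hence, conditionally on $|Z|=\delta$, the vector $\pi Z$ has law $\mu_\delta$, and the conditional expectation of $W(\pi Z)$ is $f(\delta)$.
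\end{proof}

\subsection{The second derivative}

\begin{lemma}\label{lem:identity}
Assume \textup{(W1)}, and let $R(t)>r(t)>0$ be such that $\ell(R)$ and $\ell(r)$ are affine in $t$. Put $Z=R\xi-r\eta$ and $\delta=|Z|$. Let $\dot Z^\parallel$ and $\dot Z^\perp$ be the components of $\dot Z$ parallel and orthogonal to $Z$. Then
\begin{equation}\label{identity}
\frac{d^2}{dt^2}I(R,r)=\Big\langle\delta^{k-1}Q'(\delta)\Big(|\dot Z^\parallel|^2+\frac{1-k}{n+1}|\dot Z^\perp|^2\Big)+\frac{(2-k)(n+k)}{n+1}\,\delta^{k-2}Q(\delta)\,|\dot Z^\perp|^2\Big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\dot R$, $b=\dot r$, $c=\xi\cdot\eta$, and $g(\delta)=f'(\delta)/\delta=\delta^{k-2}Q(\delta)$. Since $\delta\ge R-r>0$, we may differentiate twice under the expectation in Lemma \ref{lem:lift}:
\begin{equation}\label{step0}
\frac{d^2}{dt^2}I(R,r)=\big\langle f''(\delta)|\dot Z^\parallel|^2+g(\delta)|\dot Z^\perp|^2+g(\delta)\,Z\cdot\ddot Z\big\rangle.
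\end{equation}

\noindent\textbf{Step 1. The acceleration term.}
The quantity $R^{k-1}\dot R$ is constant, so $\ddot R=(1-k)a^2/R$. Likewise $\ddot r=(1-k)b^2/r$. Since $|\dot Z|^2=a^2+b^2-2abc$, we get
\begin{equation}\label{step1}
Z\cdot\ddot Z=(1-k)\Big(a^2+b^2-c\Big(\frac{a^2r}R+\frac{b^2R}r\Big)\Big)=(1-k)\Big(|\dot Z|^2-\frac{(ar-bR)^2}{Rr}\,c\Big).
\end{equation}
Also $Z\wedge\dot Z=(ar-bR)\,\xi\wedge\eta$, and therefore
\begin{equation}\label{perp}
\delta^2|\dot Z^\perp|^2=(ar-bR)^2(1-c^2).
\end{equation}

\noindent\textbf{Step 2. Integration by parts.}
The variable $c$ has density proportional to $(1-c^2)^{(n-1)/2}$ on $(-1,1)$. From $\delta^2=R^2+r^2-2Rrc$ we have $\partial_c\delta=-Rr/\delta$. Using
\[
c\,(1-c^2)^{\frac{n-1}2}=-\frac1{n+1}\,\partial_c(1-c^2)^{\frac{n+1}2}
\]
and integrating by parts, with no boundary terms, we find
\[
\langle c\,g(\delta)\rangle=-\frac{Rr}{n+1}\Big\langle(1-c^2)\frac{g'(\delta)}\delta\Big\rangle.
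\]
Together with \eqref{step1} and \eqref{perp}, this gives
\begin{equation}\label{step2}
\langle g(\delta)\,Z\cdot\ddot Z\rangle=(1-k)\Big\langle g(\delta)|\dot Z|^2+\frac{\delta g'(\delta)}{n+1}|\dot Z^\perp|^2\Big\rangle.
\end{equation}

\noindent\textbf{Step 3. The coefficients.}
We insert \eqref{step2} into \eqref{step0}. By \eqref{f}, the coefficient of $|\dot Z^\parallel|^2$ is $f''+(1-k)g=\delta^{k-1}Q'$. Since $\delta g'=\delta^{k-1}Q'-(2-k)g$, the coefficient of $|\dot Z^\perp|^2$ is
\[
(2-k)g+\frac{1-k}{n+1}\,\delta g'=\frac{1-k}{n+1}\,\delta^{k-1}Q'+\frac{(2-k)(n+k)}{n+1}\,g.
\]
This proves \eqref{identity}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Proposition \ref{prop:I}}}]
Since $Q>0$, $Q'\ge0$ and $-n\le k\le1$, all terms in \eqref{identity} are nonnegative. The total coefficient of $|\dot Z^\perp|^2$ is strictly positive. For $k>-n$ this is due to the last term. For $k=-n$ it holds because $Q'(\delta)=n\delta^nW'(\delta)>0$.

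Suppose $\phi''=0$. Then \eqref{perp} gives $\dot Rr=R\dot r$, which is (i). Consequently $\dot Z=(\dot R/R)Z$, and \eqref{identity} becomes
\[
0=(\dot R/R)^2\,\langle\delta^{k+1}Q'(\delta)\rangle.
\]
The variable $\delta$ has a positive density on $(R-r,R+r)$, so (ii) follows.
\end{proof}

\begin{remark}\label{rem:converse}\upshape
Condition \eqref{Q} is also necessary for $\I$ to be convex along all curves \eqref{curve}. Consider $\rho_t=(1-\epsilon)\mu_r+\epsilon\mu_{R(t)}$, where $r$ is small and fixed and $\ell(R(t))$ is affine. Subtracting the constant term from $\I[\rho_t]$, dividing by $\epsilon$ and letting $\epsilon\to0$ shows that $I(R(t),r)$ is convex. Letting $r\to0$ shows that $f(R)$ is a convex function of $\ell(R)$. By \eqref{f}, the derivative of this function is $Q(R)$.
\end{remark}

\section{Convergence to the steady state}\label{sec:conv}

In this section $m\ge1$, and $W\in C^2(\R^n)$ satisfies (W1) and (W2) and has bounded first and second derivatives. Then (W3) holds, and $\E$ is $\lambda$-convex in the 2-Wasserstein metric for some $\lambda\le0$. We use the following standard facts; see \cite[Sections 2.4, 10.4 and 11.2]{AGS}. Each datum in $\Pc_2(\R^n)$ with finite energy generates a unique gradient flow solution $\rho(t)$, which is continuous in this metric. For $t>0$ we have $\rho(t)^m\in W^{1,1}_{loc}$, and the dissipation
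\[
D(t)=\int\frac{|\nabla\rho^m+\rho\nabla W*\rho|^2}{\rho}\,dx
\]
is finite. Moreover, for some constant $C$,
\begin{equation}\label{EDI}
\E[\rho(t)]+\int_0^tD(t')\,dt'=\E[\rho(0)],\qquad\text{and}\quad e^{-Ct}D(t)\ \text{is nonincreasing.}
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $W(r)\to\infty$ as $r\to\infty$. Let $\rho(t)$ be a solution along which $\E$ is bounded below and $\I$ is bounded above. Then there are points $x(t)$ such that, for every sequence $t_i\to\infty$, a subsequence of $\rho(t_i,\cdot+x(t_i))$ converges in $L^1$ to a steady state.
\end{lemma}

\begin{proof}
Since $\I$ is bounded above, there are points $x(t)$ with $(W*\rho(t))(x(t))\le C$. As $W$ is bounded below and tends to infinity, the densities $\rho_i=\rho(t_i,\cdot+x(t_i))$ are tight. The integrals $\int\rho_i^m\,dx$ are bounded, by the energy if $m>1$ and by the mass if $m=1$. By \eqref{EDI}, $D(t)\le e^C\int_{t-1}^tD\to0$. The Cauchy--Schwarz inequality then gives
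\[
\|\nabla\rho_i^m+\rho_i\nabla W*\rho_i\|_1\le D(t_i)^{1/2}\to0.
\]
Hence $\rho_i^m$ is bounded in $W^{1,1}$. Along a subsequence, $\rho_i\to\bar\rho$ in $L^m_{loc}$, and by tightness also in $L^1$. The limit is a probability density satisfying \eqref{weak}, and $\int W_+\bar\rho\,dx<\infty$ by Fatou's lemma. Finally, \eqref{weak} gives $|\nabla\bar\rho^m|\le C(1+\bar\rho^m)$. Thus $\log(1+\bar\rho^m)$ is Lipschitz and integrable, hence bounded. So $\bar\rho\in\X$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm:conv}}}]
If $m>1$, then $\E\ge\I\ge W(0)/2$. If $m=1$, then \eqref{confining} provides $\vartheta\in(0,1)$ with $\vartheta W(r)\ge2n\log r-C$ for all $r>0$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL},
\[
\Sc[\rho]+n\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy\ge-C,
\]
then gives $\E\ge(1-\vartheta)\I-C$. In both cases Lemma \ref{lem:limit} applies, and in particular a steady state exists. By Theorem \ref{thm:unique}, every limit in the lemma is a translate of one density $\rho_\infty$. Hence the $L^1$ distance from $\rho(t)$ to the set of translates of $\rho_\infty$ tends to zero.

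For the last assertion, let $m=1$ and suppose that a steady state $\rho_0$ exists. By Theorem \ref{thm:CHVY} we may assume $\rho_0\in\X^*$. Here $k\ge0$, so we may take $k=0$. Then $Q(r)=rf'(r)$ increases from $0$ to a limit $\chi\in(0,\infty]$. Lemma \ref{lem:lift} gives $R\,\partial_1I+r\,\partial_2I=\langle Q(\delta)\rangle$, so \eqref{virial} becomes
\[
n=\iint_{s<\sigma}\big\langle Q(|R_0(s)\xi-R_0(\sigma)\eta|)\big\rangle\,ds\,d\sigma<\frac\chi2.
\]
The inequality is strict because the argument of $Q$ is arbitrarily small with positive probability. Since $W\ge f$ and $f(r)/\log r\to\chi>2n$, condition \eqref{confining} holds.
\end{proof}

\section{Non-uniqueness of steady states for $1\le m<1-k/n$}

\subsection{Modulating the scale invariant potential}
Let $\beta=n(m-1)$, so that $0\le\beta<-k\le n$. For a large constant $A$, set
\[
\omega(t)=A\cos(t/A^2),\qquad a_j=2j\pi A^2,\qquad b_j=(2j+1)\pi A^2\qquad(j\ge0).
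\]
Then $\omega(a_j)=A$, $\omega(b_j)=-A$, $|\omega'|\le A^{-1}$ and $|\omega''|\le A^{-3}$. We define
\begin{equation}\label{Wdef}
W(r)=F(\tau(r)),\qquad\tau(r)=\tfrac12\log(1+r^2),\qquad
F(t)=\begin{cases}-e^{-\beta t-\omega(t)}&\text{if }m>1,\\ 2nt+\omega(t)&\text{if }m=1.\end{cases}
\end{equation}
For large $A$ we have $F'>0$ on $\R$. The potential $W$ is smooth on $\R^n$, has bounded first and second derivatives, and satisfies (W1)--(W3). As $A\to\infty$, the ratio $F''/F'$ tends to $-\beta>k$ uniformly on $\R$. Since $0<r\tau'<1$, for large $A$ we get
\[
\frac{rW''}{W'}=1+r\tau'\Big(\frac{F''}{F'}-2\Big)\ge k-1,
\]
which is \eqref{pointwise}. We will also use the bounds
\begin{equation}\label{Wbounds}
W(r)\ge F(\log r)\quad\text{for }r>0,\qquad W(2e^t)\le F(t+1)\quad\text{for }t\ge0.
\end{equation}
In the rest of this section, the positive constants $c$ and $C$ do not depend on $A$.

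\subsection{Heuristics for non-uniqueness}
Consider a density of width $e^t$. If $m>1$, its entropy has size $e^{-\beta t}$ and its interaction energy has size $-e^{-\beta t-\omega(t)}$. If $m=1$, its total energy is about $\omega(t)/2$. In both cases we expect the energy to be positive at the widths $e^{a_j}$ and negative at the widths $e^{b_j}$. To prove the first statement for all densities, we measure their width by their entropy.

\subsection{Proving non-uniqueness}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm:nonunique} for $m>1$}}]
Since $m<2$, we can fix $\epsilon\in(0,\beta)$ with $\beta+\epsilon\le2\beta/m$. Note that $2\beta/m<n$. For $0<\alpha\le2\beta/m$, the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} and interpolation between $L^1$ and $L^m$ give
\begin{equation}\label{HLS}
\iint\frac{\rho(x)\rho(y)}{|x-y|^\alpha}\,dx\,dy\le C\Big(\int\rho^m\,dx\Big)^{\alpha/\beta}\qquad\text{if }\rho\ge0\text{ and }\int\rho\,dx\le1.
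\end{equation}
Take $A\ge1/\epsilon$. By \eqref{Wbounds} and $|\omega'|\le\epsilon$, for every $t\in\R$,
\[
-W(r)\le e^{-\beta t-\omega(t)}\big[(re^{-t})^{-\beta-\epsilon}+(re^{-t})^{-\beta+\epsilon}\big].
\]
We apply \eqref{HLS} with $\alpha=\beta\pm\epsilon$. For large $A$, this yields
\begin{equation}\label{wall}
\E[\rho]\ge e^{-\beta a_j}\Big(\frac1{m-1}-Ce^{-A}\Big)>0\qquad\text{if }\int\rho\,dx\le1\text{ and }\int\rho^m\,dx=e^{-\beta a_j}.
\end{equation}

Now minimize $\E$ over
\[
Y_j=\Big\{\rho\ge0:\ \int\rho\,dx\le1,\ \int\rho^m\,dx\le e^{-\beta a_j}\Big\}.
\]
For large $A$, the density $\mu_R$ with $R=e^{b_j}$ belongs to $Y_j$, and \eqref{Wbounds} gives $\E[\mu_R]\le e^{-\beta b_j}(C-ce^A)<0$. The infimum is therefore negative, and it is finite because $W$ is bounded.

By Riesz's inequality there is a radially decreasing minimizing sequence. Its members are bounded by $C\min\{|x|^{-n},|x|^{-n/m}\}$, which lies in $L^q$ for $1<q<m$. By Helly's theorem and dominated convergence, a subsequence converges almost everywhere, and in these spaces $L^q$, to some $\rho_j\in Y_j$. Since $W$ lies in every Lebesgue space with sufficiently large exponent, Young's inequality shows that $\I$ converges along this subsequence. By Fatou's lemma, $\rho_j$ is a minimizer.

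By \eqref{wall}, $\int\rho_j^m\,dx<e^{-\beta a_j}$. Moreover,
\[
\frac d{d\lambda}\E[\lambda\rho_j]\Big|_{\lambda=1}=m\Sc[\rho_j]+2\I[\rho_j]\le2\E[\rho_j]<0,
\]
so $\rho_j$ has mass one. For any bounded probability density $\varphi$ and small $\lambda>0$, the density $(1-\lambda)\rho_j+\lambda\varphi$ lies in $Y_j$. Differentiating at $\lambda=0$ shows that $p(\rho_j)+W*\rho_j$ is almost everywhere at least its mean $C_j$ with respect to $\rho_j$. Hence
\[
p(\rho_j)=(C_j-W*\rho_j)_+.
\]
So $\rho_j$ is continuous and bounded, and it is a steady state. Since $0<\int\rho_j^m\,dx\to0$, infinitely many of the $\rho_j$ are different.
\end{proof}

For $m=1$, the next lemma takes the place of \eqref{HLS}. For $\rho\in\X$, let $R$ be the radius function of $\rho^*$, and put
\[
y(s)=\log R(s),\qquad y_*=y(\tfrac12),\qquad V=\int_0^1|y(s)-y_*|\,ds,\qquad T=-\frac1n\Sc[\rho].
\]
Since $W$ grows logarithmically, Lemma \ref{lem:layers}(a) shows that $V<\infty$.

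\begin{lemma}\label{lem:coercive}
Let $m=1$ and $A\ge16$, and let $W$ be given by \eqref{Wdef}. For every $\rho\in\X$,
\[
|T-y_*|\le2V+C,\qquad\E[\rho]\ge\tfrac12\omega(T)+\tfrac18V-C.
\]
\end{lemma}

\begin{proof}
By Riesz's inequality we may assume $\rho=\rho^*$. Put $v=y-y_*$.

We begin with the entropy. The map $\theta(s)=s-s(1-s)/5$ is an increasing bijection of $(0,1)$ with $|1/\theta'-1|\le1/4$. Since $h'=c_n^{-1}e^{-ny}$ is nondecreasing,
\[
(s-\theta(s))\,e^{-ny(\theta(s))}\le c_nh(s)\le e^{-ny(s)}.
\]
A change of variables gives $\int_0^1v(\theta(s))\,ds\le\int_0^1v\,ds+V/4$. Taking logarithms and using \eqref{Elayers}, we obtain
\begin{equation}\label{Tbound}
y_*+\int_0^1v\,ds-C\le T\le y_*+\int_0^1v\,ds+\frac V4+C.
\end{equation}
This proves the first inequality.

Among balls of radius $R$, the centered one has the smallest average of $W$. Hence $I(R,r)\ge f(R)$. By \eqref{Wbounds} and $0<F'\le2n+1$, we also have $f(R)\ge F(\log R)-C$. Therefore
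\begin{align*}
\I[\rho]&\ge\int_0^1(1-s)F(y(s))\,ds-C\\
&\ge ny_*+\frac{\omega(y_*)}2+n\int_0^1v\,ds+n\int_0^1(1-2s)\,v\,ds-\frac VA-C.
\end{align*}
The functions $1-2s$ and $v$ have the same sign. Their absolute values are both nonincreasing on $(0,\frac12)$ and both nondecreasing on $(\frac12,1)$. Chebyshev's integral inequality on each half gives $\int_0^1(1-2s)v\,ds\ge V/2$. We add $\Sc[\rho]=-nT$ and use \eqref{Tbound}:
\[
\E[\rho]\ge\tfrac12\omega(y_*)+\Big(\frac n4-\frac1A\Big)V-C.
\]
Finally, $\omega(y_*)\ge\omega(T)-(2V+C)/A$, and $n/4-2/A\ge1/8$.
\end{proof}

As in \cite{DYY}, we now obtain steady states as limits of trapped solutions.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm:nonunique} for $m=1$}}]
Let $\rho(t)$ be the solution with datum $\mu_R$, where $R=e^{b_j}$. By the maximum principle, $\|\rho(t)\|_\infty\le e^{t\|\Delta W\|_\infty}\|\mu_R\|_\infty$, so $\rho(t)\in\X$. For large $A$, the initial value $T=b_j+n^{-1}\log c_n$ lies in $(a_j,a_{j+1})$, and \eqref{Wbounds} gives
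\[
\E[\mu_R]\le-nb_j-\log c_n+\tfrac12F(b_j+1)\le-\frac A2+C<0.
\]
On the other hand, Lemma \ref{lem:coercive} shows that $\E\ge A/2-C>0$ whenever $T=a_j$ or $T=a_{j+1}$. Along the solution, $\E$ is nonincreasing and $T=(\I-\E)/n$ is continuous. Hence $a_j<T<a_{j+1}$ for all times. It follows that $\I\le na_{j+1}$, and Lemma \ref{lem:coercive} gives $\E\ge-A/2-C$. By Lemma \ref{lem:limit}, translates of $\rho(t)$ converge in $L^1$ along a sequence of times to a steady state $\rho_j$. By Theorem \ref{thm:CHVY}, we may take $\rho_j$ radially decreasing.

It remains to distinguish these states. Along the solution, Lemma \ref{lem:coercive} gives $V\le4A+C$, and so $y_*\ge a_j-8A-C$. The layers of $\rho(t)^*$ with $s<\frac12$ have radius at least $e^{y_*}$. Thus any ball of radius $\Lambda$ carries at most $\frac12+(\Lambda e^{-y_*})^n$ of the mass of $\rho(t)$. Passing to the limit, we get
\[
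\limsup_{j\to\infty}\int_{B_\Lambda}\rho_j\,dx\le\frac12\qquad\text{for every }\Lambda>0.
\]
A finite family of probability densities is tight, so infinitely many of the $\rho_j$ are different.
\end{proof}

\end{document}
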